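\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\divisor}{div}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[A short proof of the Farb--Wolfson theorem]{Essential dimension after a cover of bounded degree: a short proof of the Farb--Wolfson theorem}
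\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farb and Wolfson gave conditions on a finite group $G$ under which no accessory irrationality of degree at most $n$ reduces the general equation with Galois group $G$ to one parameter. We deduce their theorem from unique factorization of polynomials and the genus bound for plane curves. The point is that such a reduction yields a curve of degree at most $n$ in a projective space on which $G$ acts. The proof dispenses with one of their three hypotheses, and lowers the genus bound in another from $(n-1)^2$ to $(n-1)(n-2)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ and a finite group $G$. By a \emph{$G$-variety} we mean a variety over $k$ on which $G$ acts faithfully and birationally. A dominant equivariant rational map between $G$-varieties is called a \emph{compression}. The quotient map $X\dashrightarrow X/G$ is a family of equations with Galois group $G$, and to compress $X$ to a curve is to rewrite this family with a single parameter. Sometimes this becomes possible only after an auxiliary equation has been solved, that is, after $X$ has been replaced by a branched cover.

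\begin{example}[{\bf Klein's quartic}]\label{ex:klein}
Let $G=\PSL_2(\F_7)$, let $C\subset\Pb^2_{\Cb}$ be the Klein quartic, and let $V$ be the $3$-dimensional representation of $G$ on linear forms. The variety
\[
Z=\{(\ell,c)\in V\times C:\ \ell(c)=0\}
\]
compresses to $C$. It is a branched cover of $V$ of degree $4$, since a general line meets $C$ in four points.
\end{example}

Farb and Wolfson \cite{FW} measure such reductions by the following variant of the essential dimension of Buhler and Reichstein \cite{BR}.

\begin{definition}[{\bf Essential dimension after a cover}]
For a $G$-variety $X$ and $n\ge1$, let $\ed_k(X;\le n)$ be the least dimension of a $G$-variety $Y$ for which there are an equivariant branched cover $\tX\dashrightarrow X$ of degree at most $n$ and a compression $\tX\dashrightarrow Y$. Let $\ed_k(G;\le n)$ be the supremum of $\ed_k(X;\le n)$ over all $G$-varieties $X$.
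\end{definition}

Here a \emph{branched cover} is a dominant rational map under which each component of $\tX$ dominates a component of $X$ with finite degree. Covers may be reducible or inseparable. The \emph{genus} of a smooth irreducible projective curve is that of any of its geometric components.\footnote{One may instead require all varieties to be geometrically irreducible. Our proof is then unchanged, because the curve it produces is dominated by $\tX$. But in both theorems below the same convention must govern covers and curves: the group $\SL_2(\F_4)$ acts nontrivially on no geometrically irreducible curve of genus at most $1$ over $\F_2$, yet has essential dimension $1$ after a quadratic extension of constants.} The main result of \cite{FW} is a lower bound.

\begin{theorem}[{\bf Farb--Wolfson} {\cite[Theorem 1.6]{FW}}]\label{t:FW}
Let $n\ge2$. Suppose that every proper subgroup of $G$ has index greater than $n$, that some subgroup $M\subset G$ of order greater than $n$ acts faithfully on $\Pb^1_k$, and that $G$ has no nontrivial action on a smooth curve of genus at most $(n-1)^2$. Then $\ed_k(G;\le n)>1$.
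\end{theorem}

\para{Results}
We give a short proof of Theorem~\ref{t:FW}. It makes no use of $M$ and needs less than half the range of genera, so we state what it actually shows.

\begin{theorem}[{\bf Main Theorem}]\label{t:main}
Let $n\ge1$, and let $G$ be a nontrivial finite group. Suppose that:
\begin{enumerate}
\item\label{a:index} every proper subgroup of $G$ has index greater than $n$, and
\item\label{a:genus} $G$ has no nontrivial action on a smooth irreducible projective curve over $k$ of genus at most $(n-1)(n-2)/2$.
\end{enumerate}
Then $\ed_k(V;\le n)>1$ for every faithful linear representation $V$ of $G$ over $k$. In particular, $\ed_k(G;\le n)>1$.
\end{theorem}

Theorem~\ref{t:FW} follows, since $|M|>n$ forces $G\ne1$ and since $(n-1)(n-2)/2\le(n-1)^2$. The smaller genus bound also extends some of the examples in \cite[Corollary 1.7]{FW}.

\begin{corollary}[{\bf Simple groups}]\label{c:simple}
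Let $G$ be a non-abelian finite simple group.
\begin{enumerate}
\item\label{i:three} If $G\not\cong A_5$, then $\ed_{\Cb}(G;\le3)>1$.
\item\label{i:four} If $G\not\cong A_5,\ \PSL_2(\F_7)$, then $\ed_{\Cb}(G;\le4)>1$.
\item\label{i:psl} If $G=\PSL_2(\F_p)$ with $p\ge83$ prime, then $\ed_{\Cb}(G;\le p)>1$.
\end{enumerate}
\end{corollary}

\begin{remarks}\mbox{}
\begin{enumerate}
\item The genus bound in Theorem~\ref{t:main} is sharp for $n=4$. The group $\PSL_2(\F_7)$ satisfies~\eqref{a:index} and acts nontrivially on no complex curve of genus less than $3$, but Example~\ref{ex:klein} shows that the conclusion fails for it.
\item Item~\ref{i:three} includes the case $G=\PSL_2(\F_7)$, which is left open in \cite{FW}. That case can also be obtained from their result for $n=2$, because essential dimension at the prime $2$ rules out covers of odd degree; compare the Sylow divisibility theorem of \cite{Sh1}.
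\end{enumerate}
\end{remarks}

\begin{remark}[{\bf Earlier arguments}]
Suppose that a cover of $V$ of degree at most $n$ compresses to a curve $C$. Farb and Wolfson use versality to map $\Pb^1$ into $V$ equivariantly for $M$. A monodromy argument shows that the induced cover of this line dominates $C$, and from this they bound the gonality of $C$. They then extend Castelnuovo's inequality, by induction, to bound the genus of the field generated by all $G$-translates of a function of low degree. None of these steps is needed here.

The closest work to ours is that of Shukla \cite{Sh1,Sh2}. He regards the cover as a point on a twist of $C$. Its divisor class is a $k(V)$-point of the Picard scheme of $C$, and is constant, hence $G$-invariant, because rational maps from $V$ to an abelian variety are constant. He applies this to $S_5$, and to cyclic $p$-groups in characteristic $p$, where he counts degrees along the map given by the linear system. Thus the idea of extracting an invariant linear system of small degree from the rationality of $V$ appears in his papers. We write down the map to projective space directly, with no twists, Picard schemes or abelian varieties.

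The device we use for this is old. Taking the coefficients of the polynomial that generates an ideal of relations is the classical proof of L\"uroth's theorem. Ollivier and Sadik \cite{OS} use it to prove the version in several variables, for which see Igusa \cite{Ig} and Samuel \cite{Sa}. Apart from the group action, Lemma~\ref{l:key} below is the classical fact that the degree of a one-parameter family of hypersurfaces is the number of its members through a general point. For $n=1$ our proof becomes the familiar application of L\"uroth's theorem to groups of essential dimension one, as in \cite{BR}.
\end{remark}

In outline, the proof runs Example~\ref{ex:klein} backwards. A cover of $V$ that compresses to $C$ gives a family of hypersurfaces in $V$ parametrized by $C$. Sending each hypersurface to its equation maps $C$ equivariantly to a projective space of polynomials. Vanishing at a point of $V$ is a linear condition on polynomials, and at most $n$ of the hypersurfaces pass through a general point. So the image of $C$ has degree at most $n$, and therefore small genus.

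\section{Curves of small degree}

This section recalls two textbook facts. The degree of a line bundle on a smooth projective curve over a field $F$ is $\sum m_x[F(x):F]$, where $\sum m_x x$ is the divisor of a rational section. It is unchanged by extension of $F$. The first fact is that if $C$ is a smooth irreducible projective curve over $k$, and $\varphi\colon C\to\Pb^r$ is a nonconstant morphism with image $\Gamma$, then
\begin{equation}\label{e:degree}
\deg\varphi^*\Oc(1)=[k(C):k(\Gamma)]\cdot\deg\Gamma.
\end{equation}

The second is that an irreducible plane curve of degree $e$ over an algebraically closed field has geometric genus at most $(e-1)(e-2)/2$; see \cite[\S8.3]{Fu}. Projection gives the same bound in $\Pb^r$. We include the usual argument, to make clear that it holds in every characteristic.

\begin{lemma}\label{l:genus}
If $\Gamma\subset\Pb^r_k$ is an irreducible curve of degree at most $n$, then its normalization has genus at most $(n-1)(n-2)/2$.
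\end{lemma}

\begin{proof}
As $k$ is perfect, we may extend scalars and pass to a component, and so assume that $k$ is algebraically closed. Affine coordinates $t_1,\dots,t_r$ generate $k(\Gamma)$, so one of them, say $t_1$, has nonzero differential. Then $k(\Gamma)/k(t_1)$ is finite and separable, and some $k$-linear combination $u$ of the $t_i$ is a primitive element. The projection $(t_1,u)$ maps $\Gamma$ birationally to a plane curve, whose degree is at most $n$ because lines pull back to hyperplanes.
\end{proof}

\section{Families of hypersurfaces}

The following lemma is the heart of the proof. We write $\Pb(W)$ for the space of lines in a vector space $W$.

\begin{lemma}\label{l:key}
Let $G$ act linearly on a finite-dimensional $k$-vector space $V$, and let it act on a smooth irreducible projective curve $C$. Let $Z\subset V\times C$ be a $G$-stable prime divisor that dominates both factors. Then there are a linear representation $W$ of $G$ and an equivariant morphism $\varphi\colon C\to\Pb(W)$ such that
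\[
\deg\varphi^*\Oc(1)=[k(Z):k(V)].
\]
\end{lemma}

\begin{proof}
Let $x=(x_1,\dots,x_N)$ be linear coordinates on $V$. Over the generic point of $C$, the divisor $Z$ is given by a height one prime ideal of $k(C)[x]$. By unique factorization this ideal has a generator
\[
P(x,c)=\sum_\alpha a_\alpha(c)\,x^\alpha,\qquad a_\alpha\in k(C),
\]
which is unique up to a factor in $k(C)^\times$. Let $W\subset k[x]$ be the representation of $G$ on polynomials of degree at most $\deg P$, and define
\[
\varphi\colon C\to\Pb(W),\qquad c\mapsto[P(\,\cdot\,,c)].
\]
This rational map is a morphism because $C$ is a smooth curve. Since $Z$ is $G$-stable, uniqueness shows that $P(gx,gc)$ is a $k(C)^\times$-multiple of $P(x,c)$ for each $g\in G$. That is, $\varphi$ is equivariant.

Let $s_\alpha\in H^0(C,\varphi^*\Oc(1))$ be the homogeneous coordinates of $\varphi$ in the basis of monomials. Then $s=\sum s_\alpha x^\alpha$ is a section of the pullback of $\varphi^*\Oc(1)$ to $V\times C$, and we claim that
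\[
\divisor(s)=Z.
\]
A prime divisor of $V\times C$ either dominates $C$ or is the fiber over a closed point of $C$. Over the generic point of $C$, the section $s$ is $P$ up to a unit. So $Z$ is the only divisor of the first kind in $\divisor(s)$, and it has multiplicity one. No fiber occurs in $\divisor(s)$, because the $s_\alpha$ have no common zero. This proves the claim.

Now restrict to the curve $C_{k(V)}$, the generic fiber of $V\times C\to V$. There $s$ is a section of $\varphi^*\Oc(1)$ whose divisor is a single closed point, with residue field $k(Z)$. Hence $\varphi^*\Oc(1)$ has degree $[k(Z):k(V)]$.
\end{proof}

\section{Completing the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:simple}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\tX\dashrightarrow V$ is an equivariant branched cover of degree at most $n$, and that $\tX\dashrightarrow Y$ is a compression with $\dim Y\le1$.

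We first reduce to the case of an irreducible curve. As $\tX$ has at most $n$ components, assumption~\eqref{a:index} shows that $G$ preserves each of them, and hence each component of $Y$. Replace $Y$ by a component on which $G$ acts nontrivially, and $\tX$ by a component that dominates it. The kernel of the action on $Y$ is a proper subgroup, so by~\eqref{a:index} again,
\begin{equation}\label{e:big}
[k(Y):k(Y)^G]>n.
\end{equation}
A finite extension $k'$ of $k$ inside $k(\tX)$ satisfies $[k':k]=[k'(V):k(V)]\le n$, so \eqref{e:big} excludes $\dim Y=0$. Thus $Y$ is a curve. Let $C$ be its smooth projective model.

Let $Z$ be the closure of the image of $\tX$ in $V\times C$. It is irreducible and $G$-stable, and it dominates both factors. Since $k(V)\subset k(Z)\subset k(\tX)$, it is a divisor and $1\le[k(Z):k(V)]\le n$. The morphism $\varphi$ of Lemma~\ref{l:key} is therefore nonconstant. Its image $\Gamma$ is a $G$-stable curve, and by~\eqref{e:degree},
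\[
[k(C):k(\Gamma)]\cdot\deg\Gamma\le n.
\]
The first factor is at most $n$, so $k(\Gamma)\not\subset k(C)^G$ by~\eqref{e:big}. Thus $G$ acts nontrivially on the normalization of $\Gamma$. The second factor is at most $n$, so this normalization has genus at most $(n-1)(n-2)/2$ by Lemma~\ref{l:genus}. This contradicts assumption~\eqref{a:genus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:simple}]
In all three cases $G\not\cong A_5$, and every nontrivial action of $G$ is faithful. The only non-abelian finite simple group of M\"obius transformations is $A_5$, and a complex curve of genus $1$ has solvable automorphism group. So if $G$ acts nontrivially on a curve of genus $g$, then $g\ge2$, and $|G|\le84(g-1)$ by Hurwitz's bound. Assumption~\eqref{a:genus} of Theorem~\ref{t:main} therefore holds whenever
\begin{equation}\label{e:hurwitz}
|G|>42\,n(n-3).
\end{equation}

For $n=3$ and $n=4$, assumption~\eqref{a:index} holds because $S_4$ is solvable. The right side of~\eqref{e:hurwitz} is then $0$ and $168$, respectively. The only non-abelian simple groups of order at most $168$ are $A_5$ and $\PSL_2(\F_7)$, so items~\ref{i:three} and~\ref{i:four} follow.

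For item~\ref{i:psl}, take $n=p$. By a theorem of Galois, every proper subgroup of $\PSL_2(\F_p)$ has index at least $p+1$ when $p>11$. As $|G|=p(p^2-1)/2$, inequality~\eqref{e:hurwitz} reads $p^2-1>84(p-3)$, which holds for $p\ge83$.
\end{proof}

\end{document}
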